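\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cond}{\mathcal{C}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\half}{\tfrac12}
\newcommand{\thalf}{\tfrac32}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\Try}{\textsc{Try}}
\newcommand{\Guess}{\textsc{Guess}}
\newcommand{\Boost}{\textsc{Boost}}
\newcommand{\Bisect}{\textsc{Bisect}}

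\title[Nested fixed points in lattices of finite height]{Nested fixed points in polynomial time\\ in every lattice of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In a lattice of height $n$, the least and the greatest fixed point
  of a monotone function are reached after $n$ iterations. We prove
  that $d$ nested and alternating fixed points can be computed in time
  polynomial in $n$ and $d$. The lattice is arbitrary and may be
  infinite. The algorithm is deterministic, and it uses the function,
  the lattice operations and the order as black boxes. Parity games,
  which are the powerset case, were recently solved in polynomial time
  by methods that use one real coordinate for each point. Such
  coordinates are too many when the lattice has exponentially or
  infinitely many irreducible elements, as lattices of subspaces do.
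  Our proof is order-theoretic and does not use those methods. We
  deduce that, on lattices of bounded height, fixed points can be
  eliminated at polynomial cost in favour of comparisons, and that
  parity games on linear systems can be solved with polynomially many
  field operations.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GGS}, Ghilardi, Gouveia and Santocanale gave a procedure that
removes the least and greatest fixed points from any formula of the
intuitionistic $\mu$-calculus, making effective a consequence of
Ruitenburg's theorem \cite{Rui}. Their paper, like the work \cite{FS}
on certain varieties of lattices, stems from a general question: when
is the alternation of $\mu$ and $\nu$ harmless, and what does it cost
to get rid of it? In both papers the answer is algebraic. The
identities of the class at hand force Kleene's iteration to stop
early, and the alternation hierarchy collapses.

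Over arbitrary lattices the hierarchy is strict \cite{San}. There is,
however, one reason for iterations to stop that needs no identity: the
lattice may have finite height $n$. A single fixed point then costs
$n$ steps. We show that, under this sole hypothesis, any amount of
alternation costs only a polynomial. The object to compute is
\begin{equation}
  \label{eq:fix}
  \fix(f) = \nu x_{d}.\,\mu x_{d-1}.\,\cdots\,\mu x_{3}.\,\nu x_{2}.\,
  f(x_{2},\ldots,x_{d})\,,
\end{equation}
where $f$ is monotone and $d$ is even. Any prefix of binders can be
given this form by adding dummy variables.

\begin{theorem}
  \label{thm:main}
  There are a deterministic algorithm and a constant $c$ with the
  following property. Let $L$ be any lattice of height at most $n$,
  and let $f : L^{d-1} \to L$ be monotone. Given $n$, $d$, $\bot$,
  $\top$, and black boxes for $f$, $\wedge$, $\vee$ and $\leq$, the
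  algorithm computes $\fix(f)$ in at most $(n+d)^{c}$ steps.
\end{theorem}

Plain iteration evaluates \eqref{eq:fix} in about $n^{d}$ steps, and
\cite{Long,Seidl} halve the exponent. On the powerset of an
$n$-element set the problem contains the solution of parity games
\cite{EJ}. After the quasi-polynomial algorithm for these games
\cite{Calude}, quasi-polynomial black-box algorithms were found for
powersets \cite{ANP} and, in terms of the size of a basis, for finite
lattices \cite{HS}. Parity games also reduce to finding the fixed
point of an $\ell_{\infty}$-contraction. Chen, Li and Yannakakis
\cite{CLY} showed that polynomially many queries suffice for the
latter problem. In 2026 OpenAI solved it in polynomial time, so parity
and mean-payoff games are now known to be in P; see \cite{Explicit}
and the references there.

For distributive lattices, therefore, we claim only a different proof.
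What is new in Theorem~\ref{thm:main} is that the height is the only
parameter. The reduction of a lattice problem to a game, and then to a
contraction, takes one coordinate for each join-irreducible element.
In a finite distributive lattice their number equals the height, but
in general the height does not bound it. The subspaces of $\Bbbk^{m}$
form a lattice of height $m$, which has $2^{m}-1$ join-irreducible
elements if $\Bbbk = \mathbb{F}_{2}$ and infinitely many if $\Bbbk$ is
infinite. The same happens with affine relations among program
variables \cite{Karr} and with normal subgroups of a finite group. For
such lattices we know of no earlier polynomial bound in terms of the
height, even on the number of evaluations of $f$.

\medskip

The proof has three ingredients. Firstly, $\fix(f)$ has a lower and an
upper \emph{certificate}, each of length at most $n$. These are a
lattice version of signatures and progress measures \cite{EJ,Jur,HS}.
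We build a \emph{plan} of depth $O(\log n)$ that would compute
$\fix(f)$ if we could compare certain integers read off the two
certificates. The ideas of halving certificates and of interleaving
the two come from \cite{JL,Parys,JM}.

Secondly, since the certificates are unknown, each comparison is
replaced by a binary search. The search carries a \emph{window}, as in
alpha--beta pruning \cite{KM,GJ}. We measure a window by the longest
ladder that fits in it, borrowing a notion from stability theory
\cite{Hodges}. The two halves of a search share this measure between
them. This fact takes the place of distributivity.

Thirdly, a full binary search would lose a factor $\log d$ at every
level of the plan. We stop the searches early, record for which
certificates the result might be wrong, and repair it by reweighting
and majority vote, in the manner of \cite{Schapire,LW,Clarkson}. The
elimination of candidate solutions is also at the heart of \cite{CLY}.

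\medskip

We proceed as follows. Section~\ref{sec:notation} fixes notation.
Certificates are introduced in Section~\ref{sec:certificates}, the
plan in Section~\ref{sec:plan}, and windows in
Section~\ref{sec:windows}. Section~\ref{sec:procedure} describes the
algorithm and proves it correct, and Section~\ref{sec:bounds} bounds
its running time. In Section~\ref{sec:applications} we apply it to
fixed-point elimination and to linear games.
Section~\ref{sec:conclusions} lists some remaining questions.

\section{Notation and elementary concepts}
\label{sec:notation}

Throughout, $n \geq 1$ and $L$ is a lattice of \emph{height at most
  $n$}: its chains have at most $n+1$ elements. Such a lattice is
complete, so \eqref{eq:fix} is defined. We fix an even $d \geq 2$ and
a monotone $f$. The algorithm keeps elements of $L$ in registers. A
\emph{step} is either a bit operation or one use of a black box.
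Logarithms are in base $2$.

There are two \emph{sides}, $+$ and $-$, which will bound $\fix(f)$
from below and from above. The letters $P,Q,R$ range over sides, and
we also use sides as signs. Side $+$ \emph{owns} the odd integers and
side $-$ owns the even ones. Put
\[
  T = \{-d-2,\ldots,d+2\}\,, \qquad
  \Theta = \{-d-\thalf,\,-d-\half,\ldots,d+\thalf\}\,.
\]
The elements of $\Theta$ are called \emph{thresholds}. For $t \in T$
and $\theta \in \Theta$ we write
\[
  t \prec_{P} \theta \quad\text{iff}\quad
  \begin{cases}
    t < \theta & \text{if $P$ owns $t$},\\
    t > \theta & \text{otherwise},
  \end{cases}
\]
and $t \succ_{P} \theta$ for the negation. Thus, if each side holds an
integer that it owns and both integers satisfy $\prec_{P}\theta$, then
$\theta$ witnesses that the integer of $P$ is the smaller one.

A \emph{filtration} is an antitone map $h : \Theta \to L$. Filtrations
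form a lattice $\F$ under the pointwise order, and an operation or a
comparison in $\F$ takes $O(d)$ uses of the black boxes. When $L$ is
the powerset of $V$, a filtration amounts to a function $V \to T$,
with $h(\theta)$ the set of points whose value exceeds $\theta$.
Replacing $L$ by $L^{op}$ and $h(\theta)$ by $h(-\theta)$ exchanges
the roles of the two sides. We refer to this as \emph{duality}.

Majority vote makes sense in any bounded lattice.

\begin{lemma}
  \label{lemma:majority}
  From $y_{1},\ldots,y_{2m-1}$ one can compute, with $O(m^{2})$ joins
  and meets, an element $y$ that belongs to every filter and to every
  ideal containing at least $m$ of the $y_{i}$.
\end{lemma}
\begin{proof}
  Put $M_{i,0} = \top$ and, for $k>0$, put $M_{0,k} = \bot$ and
  $M_{i,k} = M_{i-1,k} \vee (M_{i-1,k-1} \wedge y_{i})$. By induction
  on $i$, $M_{i,k}$ lies in a filter if at least $k$ of
  $y_{1},\ldots,y_{i}$ do, and it lies in an ideal if fewer than $k$
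  of them lie outside the ideal. Take $y = M_{2m-1,m}$.
\end{proof}

\section{Certificates}
\label{sec:certificates}

A \emph{scale} of side $R$ is a finite chain $D$ in which every pair
of consecutive points has a \emph{label} in $\{2,\ldots,d\}$ owned by
$R$. Let $\dist(v,w)$ be the largest label between $v$ and $w$, with
$\dist(v,v) = 0$. This is an ultrametric. For $c \in D$ put
\[
  \delta_{c}(v) = \dist(c,v) \ \text{ if } v \geq c\,, \qquad
  \delta_{c}(v) = -\dist(c,v) \ \text{ if } v < c\,.
\]
The function $\delta_{c}$ is monotone. For $2 \leq p \leq d$ put
\[
  D_{p}(c) =
  \begin{cases}
    \{v \mid \delta_{c}(v) \leq -p\} & \text{if $R$ owns $p$},\\
    \{v \mid \delta_{c}(v) < p\} & \text{otherwise}.
  \end{cases}
\]

\begin{definition}
  A \emph{certificate} of side $R$ is a nonempty scale $D$ of side $R$
  together with elements $a_{v} \in L$, for $v \in D$, such that every
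  $c \in D$ satisfies
  \begin{align*}
    a_{c} &\leq f\Big(\bigvee_{v \in D_{2}(c)} a_{v},\ldots,
      \bigvee_{v \in D_{d}(c)} a_{v}\Big) && \text{if } R = +\,,\\
    a_{c} &\geq f\Big(\bigwedge_{v \in D_{2}(c)} a_{v},\ldots,
      \bigwedge_{v \in D_{d}(c)} a_{v}\Big) && \text{if } R = -\,.
  \end{align*}
\end{definition}

\begin{proposition}
  \label{prop:certificates}
  Side $+$ has a certificate with $\fix(f) \leq \bigvee_{v} a_{v}$,
  and side $-$ has a certificate with
  $\bigwedge_{v} a_{v} \leq \fix(f)$. Both have at most $n$ points.
\end{proposition}
\begin{proof}
  We treat side $+$. For side $-$, argue in $L^{op}$ with the two
  parities exchanged. Let $f_{1} = f$, and let
  $f_{p}(x_{p+1},\ldots,x_{d})$ be the fixed point of $f_{p-1}$ in the
  variable $x_{p}$, the least one for odd $p$ and the greatest one for
  even $p$. Then $f_{d} = \fix(f)$.

  We prove the following by induction on $p$. For all $\ell \in L$ and
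  $\vec x = (x_{p+1},\ldots,x_{d})$ there are a possibly empty scale
  $D$ with labels at most $p$ and elements $a_{v}$ such that
  \begin{enumerate}
  \item[(i)] $a_{c} \not\leq \ell \vee \bigvee_{v < c} a_{v}$ for all
    $c \in D$;
  \item[(ii)] $a_{c} \leq f(z_{2},\ldots,z_{p},\vec x)$ for all
    $c \in D$, where
    $z_{k} = \ell \vee \bigvee_{v \in D_{k}(c)} a_{v}$;
  \item[(iii)] $f_{p}(\vec x) \leq \ell \vee \bigvee_{v \in D} a_{v}$.
  \end{enumerate}

  For $p = 1$, take $D$ empty if $f(\vec x) \leq \ell$, and otherwise
  take a single point carrying $f(\vec x)$.

  For even $p$, apply the induction hypothesis to $\ell$ and
  $(f_{p}(\vec x),\vec x)$. Since $f_{p}(\vec x)$ is a fixed point,
  (iii) holds. All labels are less than $p$, so $D_{p}(c) = D$ and
  $z_{p} \geq f_{p}(\vec x)$. This gives (ii).

  For odd $p$, put $\ell_{0} = \ell$. As long as
  $f_{p-1}(\ell_{i},\vec x) \not\leq \ell_{i}$, apply the induction
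  hypothesis to $\ell_{i}$ and $(\ell_{i},\vec x)$ to get a scale
  $D^{i}$, and put
  $\ell_{i+1} = \ell_{i} \vee \bigvee_{v \in D^{i}} a_{v}$. By (iii)
  for $D^{i}$ we have $\ell_{i+1} > \ell_{i}$. So the process ends,
  and it ends at a prefixed point, which lies above $f_{p}(\vec x)$.
  Concatenate the $D^{i}$, with the label $p$ between consecutive
  ones. Then (i) and (iii) hold. For $c \in D^{i}$ and $k \leq p$, the
  set $D_{k}(c)$ contains $D^{0},\ldots,D^{i-1}$ and $D^{i}_{k}(c)$.
  So (ii) follows by monotonicity.

  Finally take $p = d$ and $\ell = \bot$. By (i) the partial joins of
  the $a_{v}$ increase strictly, so $|D| \leq n$. If $D$ is empty,
  replace it by a single point carrying $\bot$.
\end{proof}

We fix these two certificates. They serve only in the analysis, and
the algorithm never sees them. In the rest of this Section, $R$ is
either side and $(D,(a_{v}))$ is its certificate. A function
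$\varphi : D \to \mathbb{Z}$ defines a set of filtrations:
\[
  \sem{\varphi} =
  \begin{cases}
    \{h \mid a_{v} \leq h(\theta) \text{ whenever } \theta < \varphi(v)\} & \text{if } R = +\,,\\
    \{h \mid a_{v} \geq h(-\theta) \text{ whenever } \theta < \varphi(v)\} & \text{if } R = -\,.
  \end{cases}
\]
This set is a filter of $\F$ if $R = +$ and an ideal if $R = -$. It
shrinks when $\varphi$ grows.

\begin{definition}
  A \emph{cut around} $c \in D$ is a pair $(S,t)$, where $S$ is an
  initial segment of $D$ and $t \in T$ is owned by $R$, such that
  $\delta_{c} \leq t$ on $S$, $\delta_{c} \geq t$ outside $S$, and the
  label between $S$ and its complement, if there is one, is at least
  $|t|$. Cuts are ordered componentwise. We put
  \[
    \varphi_{S,t}(v) =
    \begin{cases}
      \max(t,-\delta_{c}(v)) & \text{if } v \in S\,,\\
      \min(t,-\delta_{c}(v)) & \text{if } v \notin S\,,
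    \end{cases}
    \qquad
    \Cond(P;S,t) =
    \begin{cases}
      \sem{\varphi_{S,t}} & \text{if } P = R\,,\\
      \sem{-\delta_{c}} & \text{if } P \neq R\,.
    \end{cases}
  \]
\end{definition}

The function $\varphi_{S,t}$ grows with the cut, so $\Cond(P;S,t)$
shrinks. Moreover
\begin{equation}
  \label{eq:phi}
  \varphi_{S,t}(v) = \pm\max(|t|,\dist(c,v))\,,
\end{equation}
with the sign $+$ exactly on $S$. Indeed $\delta \leq t$ implies
$\max(t,-\delta) = \max(|t|,|\delta|)$, and the other case is
symmetric.

Our aim is to move a cut of side $+$ from the beginning of its scale
to the end. The next Lemmas provide the elementary moves. The first
one changes the centre.

\begin{lemma}
  \label{lemma:ball}
  Let $(S_{0},t_{0}) \leq (S_{1},t_{1})$ be cuts around $c$, and let
  $m \in S_{1} \setminus S_{0}$ with $m \neq c$. Put
  $t = \delta_{c}(m)$ and $H = \{v \mid \dist(v,m) < |t|\}$. Let $S'$
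  be the set of points before $H$, and let $S'' = S' \cup H$. Then
  \[
    (S_{0},t_{0}) \leq (S',t) \leq (S'',t) \leq (S_{1},t_{1})
  \]
  are cuts around $c$. For every $c' \in H$, the pairs $(S',-|t|)$ and
  $(S'',|t|)$ are cuts around $c'$. They define the same functions
  $\varphi$ as the cuts $(S',t)$ and $(S'',t)$ around $c$.
\end{lemma}
\begin{proof}
  The set $H$ is a maximal interval whose inner labels are less than
  $|t|$. It does not contain $c$, and $\delta_{c} = t$ on $H$ by the
  ultrametric inequality. Hence the four new pairs are cuts. Since
  $m \in S_{1} \setminus S_{0}$, we have $t_{0} \leq t \leq t_{1}$. If
  some $v \in H$ were in $S_{0}$, then $t \leq t_{0}$, so $t = t_{0}$,
  and a label at least $|t|$ would separate $v$ from $m$. This is
  impossible. Similarly $H \subseteq S_{1}$. The last claim follows
  from \eqref{eq:phi}, because $\dist(c,c') = |t|$ implies
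  $\max(|t|,\dist(c,v)) = \max(|t|,\dist(c',v))$.
\end{proof}

The second move changes $P$ and $t$, but not $S$. Given sides
$P_{0},P_{1}$ and thresholds $\theta_{0},\theta_{1}$, put
$\sigma_{i} = P_{i}\theta_{i}$ and define a monotone map
$\gamma = \gamma(P_{0},\theta_{0};P_{1},\theta_{1}) : \Theta \to \Theta$
by
\[
  \gamma(\theta) =
  \begin{cases}
    \min(\theta,\sigma_{0}) & \text{if } \theta < \sigma_{1}\,,\\
    \sigma_{0} & \text{if } \theta = \sigma_{1}\,,\\
    \max(\theta,\sigma_{0}) & \text{if } \theta > \sigma_{1}\,.
  \end{cases}
\]

\begin{lemma}
  \label{lemma:convert}
  Let $(S,t_{0})$ and $(S,t_{1})$ be cuts around $c$, with
  $t_{0} \succ_{P_{0}} \theta_{0}$ and
  $t_{1} \prec_{P_{1}} \theta_{1}$. If $h \in \Cond(P_{0};S,t_{0})$,
  then
  $h \circ \gamma(P_{0},\theta_{0};P_{1},\theta_{1}) \in \Cond(P_{1};S,t_{1})$.
\end{lemma}
\begin{proof}
  By duality we may assume $R = +$. Write
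  $\Cond(P_{i};S,t_{i}) = \sem{\varphi_{i}}$. It is enough to show
  that $\theta < \varphi_{1}(v)$ implies
  $\gamma(\theta) < \varphi_{0}(v)$. Put $\delta = \delta_{c}(v)$.

  Let $v \in S$. Then $\varphi_{0}(v) \geq -\delta$. Also
  $\varphi_{0}(v) > \sigma_{0}$: use $t_{0} > \theta_{0}$ if
  $P_{0} = +$, and $-\delta \geq -t_{0} > -\theta_{0}$ if $P_{0} = -$.
  Since $\varphi_{1}(v) \leq \max(\sigma_{1},-\delta)$, either
  $\theta < \sigma_{1}$ or $\theta < -\delta$. In the first case
  $\gamma(\theta) \leq \sigma_{0} < \varphi_{0}(v)$. In the second
  case $\gamma(\theta) \leq \max(\theta,\sigma_{0}) < \varphi_{0}(v)$.

  Let $v \notin S$. Then $\varphi_{1}(v) \leq -\delta$. Also
  $\varphi_{1}(v) < \sigma_{1}$: use $t_{1} < \theta_{1}$ if
  $P_{1} = +$, and $-\delta \leq -t_{1} < -\theta_{1}$ if $P_{1} = -$.
  So $\gamma(\theta) = \min(\theta,\sigma_{0}) < -\delta$. If
  $P_{0} = +$, we have in addition
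  $\gamma(\theta) \leq \sigma_{0} < t_{0}$.
\end{proof}

The same maps allow us to go back from a cut to an earlier one.

\begin{corollary}
  \label{cor:retreat}
  Let $(S,t) \leq (S_{1},t_{1})$ be cuts around $c$, let $P,Q$ be
  sides, and let $\theta \in \Theta$. If $P \neq Q$, assume
  $t < \theta$ when $R = Q$, and $t_{1} > \theta$ when $R = P$. Then
  $h \in \Cond(P;S_{1},t_{1})$ implies
  $h \circ \gamma(P,\theta;Q,\theta) \in \Cond(Q;S,t)$.
\end{corollary}
\begin{proof}
  If $P = Q$, the map is the identity. Otherwise one of the two sets
  is $\sem{-\delta_{c}}$, which does not depend on the cut. Apply
  Lemma~\ref{lemma:convert} with both cuts equal to $(S,t)$ if
  $R = Q$, and with both equal to $(S_{1},t_{1})$ if $R = P$.
\end{proof}

The third move crosses the centre, and it is the only one that uses
$f$. For a filtration $h$, put $z_{p} = h(p-\half)$ for odd $p$ and
$z_{p} = h(\half-p)$ for even $p$. Define a filtration $\step(h)$ by
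\[
  \step(h)(\theta) =
  \begin{cases}
    h(\theta) \vee \big(h(-\thalf) \wedge f(z_{2},\ldots,z_{d})\big) & \text{if } \theta = \pm\half\,,\\
    h(\theta) & \text{otherwise}.
  \end{cases}
\]
Let $\varepsilon = 1$ if $R = +$ and $\varepsilon = 0$ if $R = -$.
Then $(D_{<c},-\varepsilon)$ and $(D_{\leq c},\varepsilon)$ are cuts
around $c$.

\begin{lemma}
  \label{lemma:step}
  If $h \in \Cond(+;D_{<c},-\varepsilon)$, then
  $\step(h) \in \Cond(+;D_{\leq c},\varepsilon)$.
\end{lemma}
\begin{proof}
  Let $R = +$. The functions $\varphi$ of the two cuts agree with
  $-\delta_{c}$ except at $c$, where their values are $-1$ and $1$. On
  $D_{p}(c)$ the first function is at least $p$ for odd $p$, and at
  least $1-p$ for even $p$. So $a_{v} \leq z_{p}$ for all
  $v \in D_{p}(c)$, and hence $a_{c} \leq f(z_{2},\ldots,z_{d})$. Also
  $a_{c} \leq h(-\thalf)$. Therefore
  $a_{c} \leq \step(h)(\pm\half)$. The other requirements persist,
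  since $\step(h) \geq h$.

  Let $R = -$. Both sets consist of the $h$ such that
  $h(\theta) \leq a_{v}$ whenever $\theta > \delta_{c}(v)$. We must
  therefore show that
  $h(-\thalf) \wedge f(z_{2},\ldots,z_{d}) \leq a_{v}$ for all
  $v \leq c$. If $v < c$, then $\delta_{c}(v) \leq -2$, so
  $h(-\thalf) \leq a_{v}$. For $v = c$, observe that
  $z_{p} \leq a_{w}$ for all $w \in D_{p}(c)$. Hence
  $f(z_{2},\ldots,z_{d}) \leq a_{c}$.
\end{proof}

\section{A plan of logarithmic depth}
\label{sec:plan}

We now arrange the moves into a program. Besides composing moves, the
program may let one side make a choice, and it may compare an integer
held by one side with an integer held by the other.

\begin{definition}
  A \emph{plan} is a finite rooted tree whose inner nodes have two
  children. Each inner node is a \emph{sequence}, a \emph{$P$-choice}
  for some side $P$, or a \emph{test}. A test has a $+$-child and a
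  $-$-child. An \emph{environment} for a node $q$ assigns a threshold
  to every test strictly above $q$. A leaf carries a map $\F \to \F$,
  and a sequence carries a monotone map $\gamma : \Theta \to \Theta$.
  These maps may depend on the environment.
\end{definition}

Each side has its own proof that the program is correct.

\begin{definition}
  \label{def:annotation}
  An \emph{annotation} of a plan by side $R$ consists of the following
  data.
  \begin{itemize}
  \item A set of \emph{followed} nodes, which contains the root. If an
    $R$-choice is followed, so is at least one of its children. If any
    other inner node is followed, so are both of its children.
  \item For each followed node $q$, subsets $\Pre(q)$ and $\Post(q)$
    of $\F$. They are filters if $R = +$ and ideals if $R = -$.
  \item For each test $q$, a \emph{key} $\kappa(q) \in T$ owned by
    $R$.
  \end{itemize}
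  An environment for $q$ is \emph{true} for $R$ if
  $\kappa(q') \prec_{P} \theta$ whenever the path to $q$ passes from a
  test $q'$ with threshold $\theta$ to its $P$-child. For every
  followed node $q$ and every true environment we require:
  \begin{enumerate}
  \item if $q$ is a leaf, its map sends $\Pre(q)$ into $\Post(q)$;
  \item if $q$ is a sequence with children $q_{0},q_{1}$, then
    $\Pre(q_{0}) = \Pre(q)$, $\Pre(q_{1}) = \Post(q_{0})$,
    $\Post(q_{1}) = \Post(q)$, and $h \circ \gamma \in \Post(q_{0})$
    for all $h \in \Post(q)$;
  \item if $q$ is a choice or a test, its followed children have the
    same $\Pre$ and $\Post$ as $q$.
  \end{enumerate}
\end{definition}

It will be essential that \emph{keys do not depend on the
  environment}.

\subsection{The construction}

Let $\Seq_{\gamma}(A,B,C)$ denote a sequence that carries $\gamma$,
whose second child is $C$, and whose first child is a sequence that
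carries the identity and has children $A,B$. We define two families of
plans by mutual recursion. They are indexed by pairs
$\alpha = (\alpha_{+},\alpha_{-})$ and $\beta = (\beta_{+},\beta_{-})$
of natural numbers. Their threshold arguments are expressions in the
thresholds of the tests above them, and do not affect the shape of the
tree. The first family is
\[
  \Ball_{\alpha}(Q,\tau) = \Seq_{\gamma}\big(
  \Sweep_{\alpha,\alpha}(Q,-\tau;+,-\half),\ \step,\
  \Sweep_{\alpha,\alpha}(+,\half;Q,\tau)\big)\,,
\]
where $\gamma = \gamma(Q,\thalf;+,\thalf)$ and $\step$ is a leaf.

The second family is
$\Sweep_{\alpha,\beta}(P_{0},\theta_{0};P_{1},\theta_{1})$. If
$\beta = (0,0)$, this plan is the leaf
$h \mapsto h \circ \gamma(P_{0},\theta_{0};P_{1},\theta_{1})$.
Otherwise choose, among the sides $Q$ with $\beta_{Q} > 0$, one for
which $\alpha_{Q}-\beta_{Q}$ is least. Let $\alpha'$ and $\beta'$
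result from $\alpha$ and $\beta$ by replacing the $Q$-component with
$\beta_{Q}-1$, and write $\Sweep'$ for $\Sweep_{\alpha,\beta'}$. The
plan is then a $Q$-choice with children
$\Sweep'(P_{0},\theta_{0};P_{1},\theta_{1})$ and $A_{1}$, where:
\begin{enumerate}
\item If $P_{0} = Q$, then $\lambda = \theta_{0}$ and
  $A_{1} = A_{2}$. Otherwise $A_{1}$ is a test, whose threshold we
  call $\lambda$. Its $Q$-child is
  $\Sweep'(P_{0},\lambda;P_{1},\theta_{1})$ and its other child is
  $A_{2}$.
\item If $P_{1} = Q$, then $\rho = \theta_{1}$ and $A_{2} = A_{3}$.
  Otherwise $A_{2}$ is a test, whose threshold we call $\rho$. Its
  $Q$-child is $A_{3}$ and its other child is
  $\Sweep'(P_{0},\theta_{0};P_{1},\rho)$.
\item With $\gamma = \gamma(P_{1},\rho;Q,\rho)$, the plan $A_{3}$ is
  \[
    \Seq_{\gamma}\big(\Sweep'(P_{0},\theta_{0};Q,\rho),\
    \Ball_{\alpha'}(Q,\max(-\lambda,\rho)),\
    \Sweep'(Q,\lambda;P_{1},\theta_{1})\big)\,.
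  \]
\end{enumerate}
The \emph{main plan} is $\Ball_{\alpha}(+,d+\thalf)$ with
$\alpha_{+} = \alpha_{-} = \lceil \log(n+1) \rceil$.

Informally, in a sweep each side has two cuts. The sweep runs from the
later of the two first cuts, which belongs to $P_{0}$, to the earlier
of the two second cuts, which belongs to $P_{1}$. Side $Q$ halves its
stretch at a median point, and the two tests decide whether that point
falls within the sweep.

\begin{lemma}
  \label{lemma:depth}
  The main plan has depth $O(\log(n+1))$.
\end{lemma}
\begin{proof}
  Consecutive sweeps on a branch are at most $7$ edges apart. It is
  enough to show that $\alpha_{+}+\alpha_{-}+\beta_{+}+\beta_{-}$
  decreases from each sweep to the next. This is clear for $\Sweep'$.
  For the sweeps inside $\Ball_{\alpha'}$ the new value is
  $2(\beta_{Q}-1)+2\alpha_{-Q}$, so we need
  \[
    \alpha_{-Q}-\beta_{-Q} \leq \alpha_{Q}-\beta_{Q}+1\,.
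  \]
  Both differences are $0$ on entering a ball. Since then, side $Q$
  has always been eligible. So the difference of $-Q$ was increased
  only when it did not exceed that of $Q$.
\end{proof}

\subsection{The annotations}

Let $h_{0}$ be the filtration with value $\top$ at $-d-\thalf$ and
$\bot$ elsewhere.

\begin{proposition}
  \label{prop:plan}
  The two sides have annotations of the main plan with the following
  properties. The filtration $h_{0}$ belongs to both sets $\Pre$ of
  the root. If $y$ belongs to both sets $\Post$ of the root, then
  $y(d+\half) = \fix(f)$.
\end{proposition}
\begin{proof}
  Fix a side $R$ and its certificate. A \emph{frame} for $\alpha$
  consists of a point $c$, an integer $r > 0$, and cuts $(B_{0},-r)$
  and $(B_{1},r)$ around $c$, such that $B_{1} \setminus B_{0}$ has
  fewer than $2^{\alpha_{R}}$ points on each side of $c$. Going down
  from the root, we attach data to the followed balls and sweeps. The
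  data do not depend on the environment, and the stated invariants
  hold in every true environment.
  \begin{itemize}
  \item $\Ball_{\alpha}(Q,\tau)$ receives a frame. The invariant is
    $r \prec_{Q} \tau$. We put $\Pre = \Cond(Q;B_{0},-r)$ and
    $\Post = \Cond(Q;B_{1},r)$.
  \item $\Sweep_{\alpha,\beta}(P_{0},\theta_{0};P_{1},\theta_{1})$
    receives a frame and two cuts $(S_{0},t_{0}) \leq (S_{1},t_{1})$
    around $c$, with $-r \leq t_{0} \leq t_{1} \leq r$,
    $c \notin S_{1} \setminus S_{0}$ and
    $|S_{1} \setminus S_{0}| < 2^{\beta_{R}}$. The invariants are
    $t_{0} \succ_{P_{0}} \theta_{0}$ and
    $t_{1} \prec_{P_{1}} \theta_{1}$. We put
    $\Pre = \Cond(P_{0};S_{0},t_{0})$ and
    $\Post = \Cond(P_{1};S_{1},t_{1})$.
  \end{itemize}
  The sets of all other nodes are then dictated by
  Definition~\ref{def:annotation}. For $\Seq_{\gamma}(A,B,C)$ we must
  check that the sets of $A,B,C$ match, that
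  $\Post(B) \subseteq \Post(A)$, and that composition with $\gamma$
  sends $\Post(C)$ into $\Post(B)$. The inclusion will always hold
  because $\Cond$ shrinks as the cut grows.

  \smallskip\noindent\emph{The root.} Take any $c$, $B_{0} = \emptyset$
  and $B_{1} = D$. Take $r = d+1$ for side $+$ and $r = d+2$ for side
  $-$. The invariant holds. For side $+$, the sets $\Pre$ and $\Post$
  are defined by the constant functions $-d-1$ and $d+1$. For side $-$
  both sets are $\sem{-\delta_{c}}$, where $|\delta_{c}| \leq d$. So
  $h_{0}$ lies in both sets $\Pre$. If $y$ lies in both sets $\Post$,
  then $y(d+\half)$ is above all the $a_{v}$ of side $+$ and below all
  the $a_{v}$ of side $-$. It equals $\fix(f)$ by
  Proposition~\ref{prop:certificates}.

  \smallskip\noindent\emph{A ball.} Both sweeps inherit the frame. The
  first receives the cuts $(B_{0},-r)$ and $(D_{<c},-\varepsilon)$,
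  and the second receives $(D_{\leq c},\varepsilon)$ and $(B_{1},r)$.
  Their invariants hold because $r \prec_{Q} \tau$,
  $-\varepsilon \prec_{+} -\half$ and $\varepsilon \succ_{+} \half$.
  The leaf $\step$ is covered by Lemma~\ref{lemma:step}. The map
  $\gamma$ is covered by Corollary~\ref{cor:retreat}, since side $+$
  has $\varepsilon < \thalf$ and side $-$ has $r \geq 2 > \thalf$.

  \smallskip\noindent\emph{A sweep with $\beta = (0,0)$.} Here
  $S_{0} = S_{1}$, and Lemma~\ref{lemma:convert} applies.

  \smallskip\noindent\emph{Another sweep, with $R \neq Q$.} All the
  plans $\Sweep'$ inherit the frame and the cuts, and the ball
  inherits the frame. The key of the test in (1) is $t_{0}$, and the
  key of the test in (2) is $t_{1}$. The sweep that is a child of
  either test has its invariants, by the truth of the environment. At
  $A_{3}$ we have $t_{0} < \lambda$ and $t_{1} > \rho$. Each of these
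  comes from a test if the test is present, and from the invariant of
  our sweep otherwise. They give $t_{1} \prec_{Q} \rho$,
  $t_{0} \succ_{Q} \lambda$ and $r > \max(-\lambda,\rho)$, which are
  the new invariants needed in $A_{3}$. Both intermediate sets of
  $A_{3}$ are $\sem{-\delta_{c}}$. The map $\gamma$ is covered by
  Corollary~\ref{cor:retreat}, since $t_{1} > \rho$.

  \smallskip\noindent\emph{Another sweep, with $R = Q$.} If
  $S_{0} = S_{1}$, follow only the first child of the choice, with the
  same data. Otherwise follow only $A_{1}$. Let $m$ be a median point
  of $S_{1} \setminus S_{0}$, take $t,H,S',S''$ from
  Lemma~\ref{lemma:ball}, and let $t$ be the key of both tests. Call
  $(S_{0},t_{0}) \leq (S',t)$ the left pair of cuts and
  $(S'',t) \leq (S_{1},t_{1})$ the right pair. Each pair encloses
  fewer than $2^{\beta_{Q}-1}$ points. All the plans $\Sweep'$ inherit
  the frame.

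  The sweep in (1) receives the right pair. There $t < \lambda$ and
  $P_{0} \neq Q$, so its invariants hold and its $\Pre$ is still
  $\sem{-\delta_{c}}$. The sweep in (2) receives the left pair. There
  $t > \rho$ and $P_{1} \neq Q$, so its invariants hold and its
  $\Post$ is still $\sem{-\delta_{c}}$.

  At $A_{3}$ we have $\lambda < t < \rho$. This comes from the tests
  or, where a test is absent, from $\theta_{0} < t_{0} \leq t$ and
  $t \leq t_{1} < \theta_{1}$. The first sweep of $A_{3}$ receives the
  left pair and the second sweep the right pair, so their invariants
  hold. The ball receives the frame with cuts $(S',-|t|)$ and
  $(S'',|t|)$ around a median point of $H$. This is a frame for
  $\alpha'$, because $|H| < 2^{\beta_{Q}}$. Its invariant is
  $|t| < \max(-\lambda,\rho)$, which holds. The sets of the three
  parts match by the last claim of Lemma~\ref{lemma:ball}. The map
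  $\gamma$ is covered by Corollary~\ref{cor:retreat}, since
  $t < \rho$.

  \smallskip
  Tests that are not followed receive arbitrary keys owned by $R$.
\end{proof}

From now on we use only Lemma~\ref{lemma:depth} and
Proposition~\ref{prop:plan}. We fix the two annotations and write
$\Pre^{R}$, $\Post^{R}$ and $\kappa^{R}$ for their components.

\section{Windows}
\label{sec:windows}

A \emph{window} is a pair $(u,l)$ of filtrations. It is \emph{closed}
if $u \leq l$. A \emph{call} consists of a node $q$ of the main plan,
an environment for $q$, a filtration $h$ and a window $(u,l)$.

A call is \emph{admissible} for side $+$ if this side follows $q$, the
environment is true for it, $h \in \Pre^{+}(q)$ and
$u \in \Post^{+}(q)$. Admissibility for side $-$ is defined in the
same way, with $h \in \Pre^{-}(q)$ and $l \in \Post^{-}(q)$. An answer
$y \in \F$ is \emph{correct for $R$} if $y \in \Post^{R}(q)$ or the
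call is not admissible for $R$. It is \emph{correct} if it is correct
for both sides. Thus $u$ satisfies one side, $l$ satisfies the other,
and the task is to satisfy both at once.

\subsection{Answering calls}
\label{sec:rules}

Calls are answered by the following rules.
\begin{enumerate}
\item[(R1)] If the window is closed, answer $u$. At a leaf, apply its
  map to $h$.
\item[(R2)] At a choice, call both children with the same data. Answer
  the join of the results at a $+$-choice, and their meet at a
  $-$-choice.
\item[(R3)] At a sequence, call the first child with $h$ and the
  window $(u \circ \gamma, l \circ \gamma)$. Call the second child
  with the result and the window $(u,l)$, and return its answer.
\end{enumerate}
A test $q$ is answered by a search. A \emph{search} is a call at $q$
together with an interval $I \subseteq T$. It is admissible for $R$ if
the call is admissible and $\kappa^{R}(q) \in I$. Correctness is
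defined as before, and (R1) applies to closed windows. The call itself
is the search with $I = T$.
\begin{enumerate}
\item[(R4)] If $I = \{t\}$, answer $u$ if $t$ is odd and $l$ if $t$ is
  even.
\item[(R5)] Otherwise \emph{probe} at a threshold $\theta$ that splits
  $I$ into a lower and an upper part. That is, give the test the
  threshold $\theta$, and call its $+$-child and its $-$-child with
  $h$ and $(u,l)$. Let $y^{+}$ and $y^{-}$ be the results. Search the
  lower part with the window $(u \wedge y^{+}, l \vee y^{-})$ and the
  upper part with the window $(u \wedge y^{-}, l \vee y^{+})$. If
  $y_{<}$ and $y_{>}$ are the results, answer
  $(y^{+} \wedge y_{<}) \vee (y^{-} \wedge y_{>})$.
\end{enumerate}

\begin{lemma}
  \label{lemma:rules}
  Each rule gives an answer that is correct for $R$, provided the
  answers it uses are correct for $R$.
\end{lemma}
\begin{proof}
  Assume that the call or search is admissible for $R$. Rules
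  (R1)--(R3) are immediate from Definition~\ref{def:annotation}, since
  $\Post^{+}(q)$ is a filter and $\Post^{-}(q)$ is an ideal. In (R4),
  side $R$ must own $t$.

  In (R5), suppose first that $\kappa^{R}(q) < \theta$. The call to
  the $R$-child is admissible, so $y^{R} \in \Post^{R}(q)$. Hence the
  search of the lower part is admissible, and
  $y_{<} \in \Post^{R}(q)$. If $R = +$, the answer lies above
  $y^{+} \wedge y_{<}$. If $R = -$, it lies below $y^{-} \vee y_{<}$.
  In both cases it belongs to $\Post^{R}(q)$. If
  $\kappa^{R}(q) > \theta$, argue in the same way with $y^{-R}$ and
  $y_{>}$.
\end{proof}

In particular, errors made in the search of an interval that does not
contain the key of $R$ are harmless for $R$.

\subsection{The width of a window}

Rule (R5) searches both parts of the interval. We show that most of
these searches have closed windows.

\begin{definition}
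  A \emph{ladder} in the window $(u,l)$ is a sequence of triples
  $(\theta_{i},x_{i},z_{i}) \in \Theta \times L \times L$, for
  $i = 1,\ldots,m$, such that $\theta_{1} \geq \cdots \geq \theta_{m}$
  and
  \[
    x_{i} \leq u(\theta_{i})\,, \qquad z_{i} \geq l(\theta_{i})\,,
    \qquad x_{i} \not\leq z_{i}\,, \qquad
    x_{i} \leq z_{k} \ \text{ for } i < k\,.
  \]
  The \emph{width} $\wdt(u,l)$ is the largest length of a ladder. The
  width of a call or of a search is the width of its window.
\end{definition}

\begin{proposition}
  \label{prop:width}
  Let $u,l,y,y'$ be filtrations.
  \begin{enumerate}
  \item[(a)] $\wdt(u,l) \leq n$, and $\wdt(u,l) = 0$ if and only if
    the window is closed.
  \item[(b)] $\wdt(u \circ \gamma, l \circ \gamma) \leq \wdt(u,l)$ for
    every monotone $\gamma : \Theta \to \Theta$.
  \item[(c)] $\wdt(u \wedge y, l \vee y') + \wdt(u \wedge y', l \vee y)
    \leq \wdt(u,l)$.
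  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) The join of the $x_{i}$ with $i < k$ is below $z_{k}$, while
  $x_{k}$ is not. So the partial joins of a ladder of length $m$ form
  a chain with $m+1$ elements. A ladder of length one exists exactly
  when $u(\theta) \not\leq l(\theta)$ for some $\theta$.

  (b) Replace each $\theta_{i}$ by $\gamma(\theta_{i})$.

  (c) Take a ladder in each of the two windows on the left. Merge them
  so that the thresholds do not increase, keeping the order within
  each ladder. Suppose that a triple $(\theta,x,z)$ of the first
  ladder precedes a triple $(\theta',x',z')$ of the second. As $y$ is
  antitone,
  \[
    x \leq y(\theta) \leq y(\theta') \leq z'\,.
  \]
  The opposite case is the same with $y'$. Hence the merged sequence
  is a ladder in $(u,l)$.
\end{proof}

It follows that no rule increases the width. It also follows that,
within one search, \emph{the widths of the searches of pairwise
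  disjoint subintervals add up to at most the initial width}. With
probes at midpoints, the rules would already compute $\fix(f)$ in
$n^{O(\log\log d)}$ calls for large $d$. The remaining loss occurs
when the whole width stays in one part for $\log d$ probes in a row.

\section{The evaluation procedure}
\label{sec:procedure}

The algorithm cannot compute widths, so it works with a \emph{budget}
$s \in \mathbb{N}$, which is a guessed bound on the width. Its main
procedure is $\Try(C,s)$, where $C$ is a call. It has three auxiliary
procedures. Let $N = n+d$, let $j$ be the least positive integer with
$4^{j} \geq \log N$, and let $K = 2^{j}$. Then
\begin{equation}
  \label{eq:K}
  K \geq 2\,, \qquad \log N \leq K^{2} \leq 4\log N\,.
\end{equation}

\subsection{The four procedures}

\subsubsection*{$\Try(C,s)$}
If (R1) applies, use it. Otherwise, if $s = 0$, fail. In the remaining
case we say that the run is \emph{proper}. Let $q$ be the node of $C$,
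and let $J$ be the set of tests in the subtree of $q$ at distance less
than $j$ from $q$. Then $|J| < K$. The elements of $\Pi = T^{J}$ are
called \emph{profiles}. The keys of side $R$ form a profile $\pi^{R}$,
which the algorithm does not know.

A \emph{tentative answer} to a call is a pair $(y,X)$, with
$X \subseteq \Pi$, such that $y$ is correct for every side $R$ with
$\pi^{R} \notin X$. The members of $X$ are its \emph{exceptions}.

Let $\omega$ be the uniform probability distribution on $\Pi$, and let
$e$ be least with $2^{e} > |\Pi|$. Compute
$(y,X) = \Boost(C,s,\omega,e)$. Return $y$ if $X$ is empty, and fail
otherwise. The procedures below refer to $q$ and $\Pi$ of the current
run of $\Try$.

\subsubsection*{$\Boost(C,s,\omega,e)$}
Put $m = 3e$ and $\omega_{1} = \omega$. For $i = 1,\ldots,2m-1$,
compute
\[
  (y_{i},X_{i}) = \Guess(C,s,\omega_{i}/\omega_{i}(\Pi))\,,
\]
and obtain $\omega_{i+1}$ from $\omega_{i}$ by tripling the mass of
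each profile in $X_{i}$. Return the majority $y$ of the $y_{i}$, as in
Lemma~\ref{lemma:majority}, and the set $X$ of the profiles that
belong to at least $m$ of the $X_{i}$.

\subsubsection*{$\Guess(C,s,\omega)$}
Let $q'$ be the node of $C$. Use the first case that applies.
\begin{enumerate}
\item[(G1)] If $q'$ is a leaf or lies at distance $j$ from $q$, run
  $\Try(C,s)$. Return $(y,\emptyset)$ if it returns $y$, and $(u,\Pi)$
  if it fails.
\item[(G2)] If $q'$ is a choice or a sequence, use (R2) or (R3).
  Answer each of the two calls by $\Boost(\cdot,s,\omega,3)$, and take
  the union of the two sets of exceptions.
\item[(G3)] If $q'$ is a test, start with $X = \emptyset$, search $T$
  at stage $0$ as described next, and return the result together with
  $X$.
\end{enumerate}
For an interval $I$, let $[I]$ be the set of profiles whose coordinate
at $q'$ lies in $I$. Put
\[
  s_{I} = \min\big(s,\lfloor 8s\,\omega[I] \rfloor\big)\,.
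\]
To search $I$ at stage $i$, use the first case that applies.
\begin{enumerate}
\item[(S1)] If $I$ is a singleton, use (R4).
\item[(S2)] If $\omega[I] \leq 1/(8K)$, run $\Bisect$ on this search
  with budget $s_{I}$. If it fails, add $[I]$ to $X$ and answer $u$.
\item[(S3)] Otherwise choose $t \in I$ such that $[I_{<t}]$ and
  $[I_{>t}]$ each have mass at most $\omega[I]/2$. Split $I$ into
  $I_{<t}$, $\{t\}$ and $I_{>t}$ by successive probes at $t-\half$ and
  $t+\half$, omitting a probe that would leave an empty part. Answer
  each of the calls made by these probes, of which there are at most
  four, by
  \[
    \Boost\big(\cdot,\,s_{I},\,\omega(\,\cdot \mid [I]),\,i+6\big)\,,
  \]
  and add to $X$ those of its exceptions that lie in $[I]$. Use (R4)
  for $\{t\}$, and search $I_{<t}$ and $I_{>t}$ at stage $i+1$.
\end{enumerate}
The intervals of stage $i$ are pairwise disjoint, and each has
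$\omega[I] \leq 2^{-i}$.

\subsubsection*{$\Bisect$ with budget $s$}
Carry out the search level by level, with probes at midpoints. On each
level, singletons and closed windows are answered by (R4) and (R1).
The other intervals of the level are \emph{pending}. For
$b = 1,2,4,\ldots$, as long as some interval is pending, do the
following. If the number of pending intervals exceeds $2s/b$, fail.
Otherwise run $\Try(\cdot,b)$ on the two calls of the probe of each
pending interval. If both runs succeed, the interval is no longer
pending, and its two parts go to the next level.

\subsection{Correctness}

\begin{proposition}
  \label{prop:correct}
  The procedures terminate and have the following properties.
  \begin{enumerate}
  \item[(a)] $\Try$ and $\Bisect$ either fail or return a correct
    answer. They do not fail if the width is at most the budget.
  \item[(b)] $\Guess$ and $\Boost$ return a tentative answer $(y,X)$.
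    If the width is at most the budget, then $\omega(X) \leq 1/4$ for
    $\Guess$, and $\omega(X) \leq 2^{-e}$ for $\Boost$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We use induction on the height of the node in the plan. At a leaf,
  $\Try$ applies (R1), and $\Guess$ returns its result with no
  exceptions. At an inner node we treat the procedures in the order
  below. Case (G1) is treated last: it follows from (a) for the fresh
  run of $\Try$, and that run does not use (G1) at its own node
  because $j \geq 1$.

  \smallskip\noindent\emph{$\Bisect$.} Its answers are correct by
  Lemma~\ref{lemma:rules}. A search that is pending in round $b$ has
  width greater than $b/2$. For $b = 1$ this holds because its window
  is not closed, and for $b > 1$ because $\Try$ failed with budget
  $b/2$. The intervals of a level are disjoint. So, if more than
  $2s/b$ of them are pending, the initial width exceeds $s$.

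  \smallskip\noindent\emph{$\Guess$, cases (G2) and (G3).} In (G2) the
  claims follow from Lemma~\ref{lemma:rules} and
  $2^{-3}+2^{-3} = 1/4$. In (G3), suppose that $\pi^{R} \notin X$. For
  every interval $I$ that contains $\kappa^{R}(q')$, we have
  $\pi^{R} \in [I]$. So all answers obtained for $I$ in (S2) or (S3)
  are correct for $R$. The searches of the other intervals are not
  admissible for $R$. By Lemma~\ref{lemma:rules}, the result is
  correct for $R$.

  Now let $\wdt(C) \leq s$. Call an interval $I$ of some stage
  \emph{overfull} if its search has width greater than $s_{I}$. This
  width is an integer and is at most $s$, so it then exceeds
  $8s\,\omega[I]$. The maximal overfull intervals are pairwise
  disjoint, so their widths add up to at most $s$. Hence the sets
  $[I]$ with $I$ overfull cover a mass of at most $1/8$. They contain
  all exceptions added for overfull intervals.

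  If $I$ is not overfull, then (S2) adds no exception, and (S3) at
  stage $i$ adds a mass of at most $4 \cdot 2^{-i-6}\,\omega[I]$.
  Therefore
  \[
    \omega(X) \leq \frac18 + \sum_{i \geq 0} 2^{-i-4} = \frac14\,.
  \]

  \smallskip\noindent\emph{$\Boost$.} This argument uses only the
  properties of $\Guess$ on the same call. If $\pi^{R} \notin X$, then
  at least $m$ of the $y_{i}$ are correct for $R$, and so is $y$ by
  Lemma~\ref{lemma:majority}. If $\wdt(C) \leq s$, each round
  multiplies the total mass by at most $3/2$. The mass of each profile
  in $X$ is tripled at least $m$ times. So
  $3^{m}\omega(X) \leq (3/2)^{2m}$, and
  $\omega(X) \leq (3/4)^{3e} \leq 2^{-e}$.

  \smallskip\noindent\emph{$\Try$.} A tentative answer without
  exceptions is correct. If $\wdt(C) \leq s = 0$, the window is
  closed. If $\wdt(C) \leq s$ in a proper run, then
  $|X|/|\Pi| \leq 2^{-e} < 1/|\Pi|$, so $X$ is empty.
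\end{proof}

\section{Upper bounds on the running time}
\label{sec:bounds}

We run $\Try$ at the root of the main plan with budget $n$. Budgets
never increase. Indeed $s_{I} \leq s$, and the budgets used inside
$\Bisect$ in (S2) are at most $2s_{I} \leq 2s/K \leq s$. Define the
\emph{weight} of a run of $\Try$ or $\Guess$ to be
\[
  2^{16k}\,s^{2}\,,
\]
where $k$ is the height of its node in the plan and $s$ is its budget.
A proper run has weight at least $1$. The \emph{successors} of a
proper run of $\Try$ are the proper runs that it starts through (G1)
or $\Bisect$, with no other run of $\Try$ in between.

\begin{lemma}
  \label{lemma:weights}
  There is a constant $c_{0}$ such that, for every proper run of
  weight $W$, each successor has weight at most $W/K$, and the weights
  of the successors add up to at most $K^{c_{0}}W$.
\end{lemma}
\begin{proof}
  Consider a run of $\Guess$ of weight $w$, and the runs of $\Guess$
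  that it starts directly through $\Boost$. In (G2) there are $34$ of
  them, each of weight at most $2^{-16}w$. In (G3) we have
  $s_{I}^{2} \leq 64s^{2}\,\omega[I]^{2}$, and the sum of
  $\omega[I]^{2}$ over the intervals of stage $i$ is at most $2^{-i}$.
  So their total weight is at most
  \[
    2^{-16}w \sum_{i \geq 0} 4 \cdot 6(i+6) \cdot 64 \cdot 2^{-i}
    = 21504 \cdot 2^{-16}w\,.
  \]
  In both cases the total is at most $w/2$. The outermost $\Boost$ has
  $O(K\log N)$ rounds, which is $O(K^{3})$ by \eqref{eq:K}. Hence all
  the runs of $\Guess$ that belong to our run of $\Try$ have total
  weight $O(K^{3}W)$.

  The successors started in (G1) therefore have total weight
  $O(K^{3}W)$. Each lies at distance $j$, so its weight is at most
  $2^{-16j}W \leq W/K$.

  A run of $\Bisect$ with budget $s_{I}$ has $O(\log N)$ levels, each
  with $O(\log N)$ rounds. The budgets of one round add up to at most
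  $4s_{I}$. Within one run of $\Guess$, the intervals passed to
  $\Bisect$ are disjoint, so their $s_{I}$ add up to at most $8s$.
  Thus the budgets used in these runs of $\Bisect$ add up to
  $O(s\log^{2}N)$, and each is at most $2s/K$. Each resulting
  successor has weight at most $4 \cdot 2^{-16}w/K^{2} \leq W/K$, and
  together they have weight $O(w\log^{2}N) = O(K^{4}w)$. Summing over
  the runs of $\Guess$ gives $O(K^{7}W)$. Since $K \geq 2$, the claim
  follows.
\end{proof}

There may be superpolynomially many profiles, so they cannot be
listed. The value of $K$ is chosen so that a short table suffices.

\begin{lemma}
  \label{lemma:local}
  A proper run of $\Try$ takes $N^{O(1)}$ steps, not counting its
  successors.
\end{lemma}
\begin{proof}
  Case (S3) occurs only at stages $i$ with $2^{i} < 8K$, and stage $i$
  has at most $2^{i}$ intervals. So a run of $\Guess$ makes $O(K)$
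  probes in (S3), and directly starts $O(K^{2})$ runs of $\Guess$.
  These runs are nested at most $j$ deep. Hence there are
  $2^{O(j^{2})}$ of them in all, and the set $\Gamma$ of thresholds
  probed in (S3) has $2^{O(j^{2})}$ elements.

  At any moment, the elements of $\Gamma$ seen so far divide $T$ into
  intervals, and so divide $\Pi = T^{J}$ into boxes. By \eqref{eq:K},
  the number of boxes is at most
  \[
    (|\Gamma|+1)^{K} = 2^{O(Kj^{2})} \leq 2^{O(K^{2})} = N^{O(1)}\,.
  \]
  Every set $[I]$ and every set of exceptions is a union of boxes.
  Every distribution arises from the uniform one by tripling on such
  sets and by conditioning on them. Before normalization it is
  therefore constant on each box, and its value is $0$ or a power of
  $3$ with exponent $K^{O(1)}$. We store sets and distributions as
  tables indexed by boxes, and refine the tables when $\Gamma$ grows.
  Masses, medians and the budgets $s_{I}$ are then computed exactly in
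  $N^{O(1)}$ steps.

  The remaining work consists of polynomially many uses of the rules
  and of Lemma~\ref{lemma:majority}. Notice that a run of $\Bisect$
  meets fewer than $2|T|$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lemma:depth}, the main plan has $N^{O(1)}$ nodes and
  can be built in polynomial time. Run $\Try$ at its root, with the
  filtration $h_{0}$, the window $(\top,\bot)$ and the budget $n$.
  This call is admissible for both sides, and its width is at most
  $n$. By Proposition~\ref{prop:correct} we obtain a correct answer
  $y$. By Proposition~\ref{prop:plan}, $y(d+\half) = \fix(f)$.

  The weight $W_{0}$ of this run is $N^{O(1)}$, again by
  Lemma~\ref{lemma:depth}. By Lemma~\ref{lemma:weights}, the proper
  runs of the $i$th generation have weight between $1$ and
  $W_{0}/K^{i}$, and total weight at most $K^{c_{0}i}W_{0}$. So only
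  generations with $K^{i} \leq W_{0}$ occur, and each has at most
  $W_{0}^{c_{0}+1}$ members. With Lemma~\ref{lemma:local}, the total
  number of steps is $N^{O(1)}$.
\end{proof}

\section{Fixed-point elimination and linear games}
\label{sec:applications}

Consider $\mu$-terms built from variables, $\wedge$, $\vee$, $\bot$,
$\top$, symbols for monotone operations, and the binders $\mu$ and
$\nu$. We use the standard vectorial form of such terms \cite{AN}: a
$\mu$-term of size $m$ is a component of an expression \eqref{eq:fix}
over $L^{m}$, in which $d = O(m)$ and $f$ is a tuple of fixed-point
free terms computable in polynomial time. The lattice $L^{m}$ has
height at most $mn$. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
  \label{cor:terms}
  A $\mu$-term of size $m$ can be evaluated in any lattice of height
  at most $n$ in $(m+n)^{O(1)}$ steps, its operations and the order
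  being black boxes.
\end{corollary}

This applies, for instance, to terms in product, intersection and
commutator over the normal subgroups of a permutation group of degree
$k$. That lattice has height at most $\log k!$, and its order and
these operations are computable in polynomial time \cite{Seress}.

The result can also be stated as an elimination theorem. Write
$[x \leq y]$ for the operation whose value is $\top$ if $x \leq y$ and
$\bot$ otherwise. A \emph{circuit} is a term in which subterms may be
shared.

\begin{corollary}
  Given a $\mu$-term of size $m$ and a number $n$, one can construct
  in time $(m+n)^{O(1)}$ a fixed-point free circuit that is equivalent
  to the term on all lattices of height at most $n$. The circuit uses
  the lattice operations, the operations of the term, and
  $[\,\cdot \leq \cdot\,]$.
\end{corollary}
\begin{proof}
  Unfold the algorithm of Corollary~\ref{cor:terms} for its worst-case
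  number of steps, as in the usual simulation of a machine by a
  circuit. Bits are represented by $\bot$ and $\top$, and the negation
  of a bit $b$ is $[b \leq \bot]$. At each step the circuit applies
  every black box to the registers named by the current bits, and
  keeps the result that is asked for. A bit $b$ selects between two
  registers through $(b \wedge x) \vee ([b \leq \bot] \wedge y)$.
\end{proof}

Finally we describe a class of parity games whose arenas are
exponentially large or infinite. Let $\Bbbk$ be a field. A
\emph{linear parity game} is a finite directed graph $(V,E)$ without
sinks, in which each edge $e$ has a priority $p(e) \in \{2,\ldots,d\}$
and a linear subspace $R_{e} \subseteq \Bbbk^{m} \times \Bbbk^{m}$.
The positions are the pairs $(v,x) \in V \times \Bbbk^{m}$. At
$(v,x)$, the opponent chooses an edge $e : v \to w$. The controller
then chooses $x'$ with $(x,x') \in R_{e}$, and loses if there is none.
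The play continues at $(w,x')$. The controller wins if the vector
becomes $0$, or if the play is infinite and the largest priority that
occurs infinitely often is even.

For $R_{e} = \{(x,A_{e}x+B_{e}z)\}$, with $z$ ranging over control
inputs, this is the problem of steering a switched linear system to
rest when the switching signal is assumed to satisfy a parity
condition.

\begin{corollary}
  For each $v \in V$, the vectors $x$ such that the controller wins
  from $(v,x)$ form a subspace. Bases of these subspaces can be
  computed with $(|E|+m+d)^{O(1)}$ bit operations, field operations
  and zero tests. Over a finite field the problem is solvable in
  polynomial time.
\end{corollary}
\begin{proof}
  Let $L'$ be the lattice of $V$-indexed families of subsets of
  $\Bbbk^{m}$ that contain $0$. It is the powerset of the set of
  positions with a nonzero vector. Put
  \[
    f(X_{2},\ldots,X_{d})_{v} = \bigcap_{e : v \to w}
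    \{x \mid (x,x') \in R_{e} \text{ for some } x' \in (X_{p(e)})_{w}\}\,.
  \]
  This is the controllable predecessor operator of the game. On any
  arena, finite or not, the winning region of a parity game is the
  nested fixed point \eqref{eq:fix} of that operator \cite{EJ,Wal}.

  The families of subspaces form a lattice $L \subseteq L'$ of height
  $m|V|$. It contains the bottom and the top of $L'$, and it is closed
  under $f$. By induction on the binders, each iteration with
  parameters in $L$ stays in $L$ and stops after finitely many steps.
  So $\fix(f)$ is the same in $L$ and in $L'$. The operations $f$,
  $\wedge$, $\vee$ and the order of $L$ are computed by Gaussian
  elimination, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

In \cite{GGS,FS} alternation disappears because of the identities that
the lattices satisfy. As far as the cost of evaluation is concerned,
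no identity is needed. A bound on the length of chains, which makes
one fixed point cheap, makes any nesting of fixed points cheap. The
height was used twice: to bound the length of certificates in
Proposition~\ref{prop:certificates}, and the length of ladders in
Proposition~\ref{prop:width}.

The exponent produced by our analysis is very large, and we have not
tried to reduce it. We do not know whether a polynomial bound survives
in bounded posets of finite height, where joins and meets are not
available. Nor do we know whether the second use of the height can be
avoided. If it can, the algorithm would apply to lattices of infinite
height, such as free Heyting algebras, whenever the function at hand
has short certificates.

\end{document}
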